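\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Rem}[The]{Remark}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\begin{center}
{\Large\bf Elementary Proofs of the Vanishing Theorems for Balanced Hyperbolic Compact Complex Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} We give short proofs of the theorems of Marouani and Popovici on $L^2$ harmonic forms on the universal cover of a balanced hyperbolic manifold. Two integrations by parts, both with compact support, bound the $L^2$-norm of such a form on a ball by its norm on the surrounding annulus. No commutator with the Laplacian is computed and no $L^2$ Hodge theory is used. The bound needs no integrability assumption, so it also yields exponential growth. A direct proof of their Hard Lefschetz theorem is included.}

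\vspace{2ex}

\section{Introduction}\label{section:Introduction}

In this paper, we revisit the three main theorems of Marouani and Popovici's work [MP21b] on {\it balanced} and {\it balanced hyperbolic} manifolds. Our chief concern is their vanishing theorem in degrees $1$ and $2n-1$ (Theorem \ref{The:degree1} below), but we prove all three at full strength.

Let $X$ be a connected compact complex manifold with $\dim_\C X=n\geq 2$. Given a Hermitian metric $\omega$ on $X$, we put $\omega_p:=\omega^p/p!$ and write $\widetilde\omega$ for the lift of $\omega$ to the universal cover $\widetilde X$. Recall that $\omega$ is {\bf balanced} if $d\omega_{n-1}=0$. Following [MP21a], a balanced metric is called {\bf balanced hyperbolic} if there is a smooth $(2n-3)$-form $\Gamma$ on $\widetilde X$ such that
\begin{equation}\label{eqn:hyperbolic}
\widetilde\omega_{n-1}=d\Gamma \hspace{3ex}\mbox{and}\hspace{3ex} M:=\sup_{\widetilde X}|\Gamma|_{\widetilde\omega}<+\infty.
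\end{equation}
The K\"ahler hyperbolic metrics of Gromov [Gro91] have this property, and so do the metrics for which $\omega_{n-1}$ is already $d$-exact on $X$.

\vspace{2ex}

{\bf (I) Case of balanced manifolds}

\vspace{1ex}

The first statement concerns $X$ itself. It is Theorem 1.1 of [MP21b].

\begin{The}\label{The:Lefschetz} Let $\omega$ be a {\bf balanced} metric on $X$.

\vspace{1ex}

(i)\, The assignment $\{u\}_{DR}\mapsto\{\omega_{n-1}\wedge u\}_{DR}$ defines a linear map $H^1_{DR}(X,\,\C)\to H^{2n-1}_{DR}(X,\,\C)$ that is determined by the class $\{\omega_{n-1}\}_{DR}$.

\vspace{1ex}

(ii)\, This map is an {\bf isomorphism} provided that every smooth $(1,\,1)$-form on $X$ that is $d$-closed and $\partial$-exact is $\partial\bar\partial$-exact.
\end{The}

\vspace{1ex}

{\bf (II) Case of balanced hyperbolic manifolds}

\vspace{1ex}

We fix a point of $\widetilde X$ and denote by $B_R$ the open ball of radius $R$ about it. On $\widetilde X$, distances, norms, formal adjoints and the volume form $dV$ are those of $\widetilde\omega$. For a differential operator $A$, we let ${\cal H}^{p,\,q}_A(\widetilde X,\,\C)$ be the space of $L^2$-forms $\varphi$ of bidegree $(p,\,q)$ such that $A\varphi=0$ in the sense of distributions.

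\vspace{1ex}

{\bf (a)}\, In {\bf degrees $1$ and $2n-1$}, the relevant operator is $\Delta:=dd^\star+d^\star d$. The last assertion below is Theorem 1.5 of [MP21b].

\begin{The}\label{The:degree1} Let $\omega$ be a {\bf balanced hyperbolic} metric on $X$. Every smooth {\bf pure-type} form $\varphi$ of degree $1$ or $2n-1$ on $\widetilde X$ with $\Delta\varphi=0$ satisfies
\begin{equation}\label{eqn:annulus1}
\int_{B_R}|\varphi|^2\,dV\leq 4M^2\int_{B_{R+1}\setminus B_R}|\varphi|^2\,dV, \hspace{5ex} R>0.
\end{equation}
In particular,
$${\cal H}^{1,\,0}_\Delta(\widetilde X,\,\C)={\cal H}^{0,\,1}_\Delta(\widetilde X,\,\C)=0 \hspace{3ex}\mbox{and}\hspace{3ex} {\cal H}^{n,\,n-1}_\Delta(\widetilde X,\,\C)={\cal H}^{n-1,\,n}_\Delta(\widetilde X,\,\C)=0.$$
\end{The}

\vspace{1ex}

{\bf (b)}\, In {\bf degree $2$}, one uses Demailly's torsion operator $\tau:=[\Lambda,\,\partial\widetilde\omega\wedge\cdot\,]$, where $\Lambda$ is the adjoint of $\widetilde\omega\wedge\cdot$. This operator has order $0$ and type $(1,\,0)$, and it gives rise to the Laplacian
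$$\Delta_\tau:=(d+\tau)(d+\tau)^\star+(d+\tau)^\star(d+\tau).$$
The last assertion below is Theorem 1.6 of [MP21b].

\begin{The}\label{The:degree2} Let $\omega$ be a {\bf balanced hyperbolic} metric on $X$ and put $c_n:=\sqrt2\,(\sqrt n+2)$. Every smooth {\bf semi-positive} $(1,\,1)$-form $\alpha$ on $\widetilde X$ with $\Delta_\tau\alpha=0$ satisfies
\begin{equation}\label{eqn:annulus2}
\int_{B_R}|\alpha|^2\,dV\leq c_n^2M^2\int_{B_{R+1}\setminus B_R}|\alpha|^2\,dV, \hspace{5ex} R>0.
\end{equation}
In particular, the only semi-positive element of ${\cal H}^{1,\,1}_{\Delta_\tau}(\widetilde X,\,\C)$ is $0$.
\end{The}

\vspace{1ex}

{\bf (c)}\, We now compare the arguments. In [MP21b], the vanishing in degree $1$ comes from a formula for the commutator of the Laplacian with $\widetilde\omega_{n-1}\wedge\cdot$. That formula is integrated with the help of Lefschetz decompositions and then fed into Gromov's spectral estimate. (See Lemma 3.4, Proposition 3.5, Corollary 3.7 and the Appendix there.) Degree $2$ calls for a second commutator formula.

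The shortest earlier route to the vanishing in degree $1$ that we know of has two stages. One first shows that an $L^2$ harmonic form on a complete manifold is {\it closed} ([Dem97, VIII, Theorem 3.2]). One then shows that closed $L^2$-forms of type $(1,\,0)$ vanish, as in Marouani's [Mar23, Proposition 3.18]. The second stage involves an integration by parts on the non-compact $\widetilde X$, which has to be justified by $L^2$ Hodge theory or by Gaffney's $L^1$ Stokes theorem [Gaf54]. This route is short once those theorems are granted, but each stage rests on its own approximation argument.

Our proof needs neither stage. For a harmonic $(1,\,0)$-form $\varphi$ and a cut-off function $\chi$, it consists of the two inequalities
$$\|\chi\varphi\|\leq 2M\,\|d(\chi\varphi)\|\leq 2M\,\big\|\,|d\chi|\,\varphi\,\big\|,$$
each of which is one integration by parts with compact support. We never show that $d\varphi$ vanishes, or even that it is $L^2$. This is why (\ref{eqn:annulus1}) holds for all pure-type harmonic $1$-forms, including those that are not closed. Degree $2$ follows the same pattern. Beyond calculus, we use only elliptic regularity and, in degree $2$, one Hermitian commutation relation.

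The two inequalities come from known ideas. The first is a form of Gromov's estimate [Gro91, 1.4.A]. We obtain it by applying an $L^1$ inequality to a square, as Cheeger [Che70] did for functions. Close relatives appear in [Hua21, Proposition 3.10] for almost K\"ahler metrics, in [BDET22, $\S.3$] and [Pan24] for $(p,\,0)$-forms, and in [Mar26], where $\|df\|\leq C\,\|dd^cf\|$ is obtained for test functions $f$ under (\ref{eqn:hyperbolic}). The second is the localisation formula of spectral theory, and combining the two is the method of Agmon [Agm82]. Our contribution is the observation that they suffice for both vanishing theorems, in degree $2$ through the choice of the square $(\Lambda a)\,a$ of a form $a\geq 0$.

\section{Hard Lefschetz property of balanced manifolds}\label{section:balanced}

\subsection{Background}\label{subsection:background}

At a point of a Hermitian manifold, write $\omega=i\sum_j\theta_j\wedge\bar\theta_j$ with $(1,\,0)$-forms $\theta_j$. Our conventions are that the forms $\theta_I\wedge\bar\theta_J$ are orthonormal and that $dV=\omega_n$. Pointwise inner products and norms are written $\langle\,\,,\,\rangle$ and $|\cdot|$, and their $L^2$ counterparts $\langle\langle\,\,,\,\rangle\rangle$ and $\|\cdot\|$.

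For $\beta=i\sum\beta_{jk}\,\theta_j\wedge\bar\theta_k$, we have $\Lambda\beta=\sum\beta_{jj}$. Hence, for every $(1,\,1)$-form $\beta$ and every $(1,\,0)$-form $u$,
\begin{equation}\label{eqn:trace}
\beta\wedge\omega_{n-1}=(\Lambda\beta)\,dV \hspace{3ex}\mbox{and}\hspace{3ex} \Lambda(iu\wedge\bar u)=|u|^2.
\end{equation}
If $\theta$ is a $1$-form and $\iota_\theta$ is the adjoint of $\theta\wedge\cdot$, every form $v$ satisfies
\begin{equation}\label{eqn:wedge}
|\theta\wedge v|^2+|\iota_\theta v|^2=|\theta|^2\,|v|^2.
\end{equation}
To see this, expand $v$ using an orthonormal basis of $1$-forms whose first element is proportional to $\theta$. Finally, $|v\wedge w|\leq|v|\,|w|$ for forms of complementary degrees, by the Cauchy-Schwarz inequality.

\subsection{Case of degree $1$}\label{subsection:Lefschetz}

We choose representatives as in [MP21b]. The computation of $d^\star(\omega_{n-1}\wedge u)$ made there is then replaced by the classical positivity argument behind Riemann's bilinear relations.

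\vspace{2ex}

\noindent $\bullet$ {\bf Proof of Theorem \ref{The:Lefschetz}.} (i)\, The map is the cup product with $\{\omega_{n-1}\}_{DR}$.

\vspace{1ex}

(ii)\, Let $u=u^{1,\,0}+u^{0,\,1}$ be a closed $1$-form such that $\omega_{n-1}\wedge u$ is exact. Since $\bar\partial u^{0,\,1}=0$, the form $du^{0,\,1}=\partial u^{0,\,1}$ is $d$-closed and $\partial$-exact, so it equals $\partial\bar\partial f$ for some smooth function $f$. After replacing $u$ by $u-df$, we may therefore assume that $u^{0,\,1}$ is closed. Then so are $u^{1,\,0}$ and $w:=i\,\big(\overline{u^{1,\,0}}-\overline{u^{0,\,1}}\big)$. By (\ref{eqn:trace}) and Stokes's Theorem,
$$\|u\|^2=\int_X(\omega_{n-1}\wedge u)\wedge w=0,$$
the integrand being the product of an exact form and a closed one. Thus the map is injective. It is bijective because $b_1(X)=b_{2n-1}(X)$ by Poincar\'e duality. \hfill $\Box$

\section{Vanishing properties of balanced hyperbolic manifolds}\label{section:hyperbolic}

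In this section, we assume (\ref{eqn:hyperbolic}) and work on $(\widetilde X,\,\widetilde\omega)$.

\subsection{Two integrations by parts on the universal cover}\label{subsection:parts}

Hyperbolicity enters only through the following

\begin{Lem}\label{Lem:Stokes} Every smooth {\bf compactly supported} $(1,\,1)$-form $\beta$ satisfies
$$\bigg|\int_{\widetilde X}\Lambda\beta\,dV\bigg|\leq M\int_{\widetilde X}|d\beta|\,dV.$$
\end{Lem}

\noindent {\it Proof.} By (\ref{eqn:trace}) and Stokes's Theorem, $\int\Lambda\beta\,dV=\int\beta\wedge d\Gamma=-\int d\beta\wedge\Gamma$. \hfill $\Box$

\vspace{2ex}

Harmonicity enters only through the localisation formula, whose proof we recall.

\begin{Lem}\label{Lem:localisation} Let $D=d$ or $D=d+\tau$, and put $P:=D+D^\star$. If $\varphi$ is a smooth $k$-form with $(DD^\star+D^\star D)\,\varphi=0$ and $\chi$ is a smooth real {\bf compactly supported} function, then
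$$\|P(\chi\varphi)\|=\big\|\,|d\chi|\,\varphi\,\big\|.$$
\end{Lem}

\noindent {\it Proof.} Put $\sigma:=d\chi\wedge\varphi-\iota_{d\chi}\varphi$, so that $|\sigma|=|d\chi|\,|\varphi|$ by (\ref{eqn:wedge}). Since $\tau$ has order $0$, the Leibniz rule gives $P(\chi\varphi)=\chi P\varphi+\sigma$ and $P(\chi^2\varphi)=\chi^2P\varphi+2\chi\sigma$. Hence
$$|P(\chi\varphi)|^2=\mbox{Re}\,\langle P\varphi,\,P(\chi^2\varphi)\rangle+|\sigma|^2.$$
The first term on the right integrates to $0$. Indeed, $D$ raises the degree, $D^\star$ lowers it and $\chi^2\varphi$ has compact support, so $\langle\langle P\varphi,\,P(\chi^2\varphi)\rangle\rangle=\langle\langle(D^\star D+DD^\star)\,\varphi,\,\chi^2\varphi\rangle\rangle=0$. \hfill $\Box$

\subsection{Harmonic forms of degree $1$ on the universal cover}\label{subsection:degree1}

\noindent $\bullet$ {\bf Proof of Theorem \ref{The:degree1}.} Conjugation and the Hodge star operator preserve pointwise norms and commute with $\Delta$, so we may assume that $\varphi$ has type $(1,\,0)$.

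Let $\chi\geq 0$ be smooth with compact support and put $u:=\chi\varphi$. The form $\beta:=iu\wedge\bar u$ satisfies $\Lambda\beta=|u|^2$ by (\ref{eqn:trace}) and $|d\beta|\leq 2\,|u|\,|du|$ by (\ref{eqn:wedge}). Lemma \ref{Lem:Stokes} therefore gives $\|u\|^2\leq 2M\,\|u\|\,\|du\|$. Since $|du|\leq|(d+d^\star)u|$, Lemma \ref{Lem:localisation} with $D=d$ yields
\begin{equation}\label{eqn:key1}
\|\chi\varphi\|\leq 2M\,\big\|\,|d\chi|\,\varphi\,\big\|.
\end{equation}

By mollification, (\ref{eqn:key1}) also holds when $\chi\geq0$ is Lipschitz with compact support. Take $\chi:=\max\{0,\,1-\mbox{dist}(\cdot\,,\,B_R)\}$, whose support is compact because the lifted metric $\widetilde\omega$ is complete. We have $\chi=1$ on $B_R$, $\chi=0$ outside $B_{R+1}$ and $|d\chi|\leq 1$ almost everywhere, so (\ref{eqn:key1}) gives (\ref{eqn:annulus1}).

Finally, an $L^2$ solution of $\Delta\varphi=0$ is smooth because $\Delta$ is elliptic. For such a pure-type form, as $R\to+\infty$, the left side of (\ref{eqn:annulus1}) tends to $\|\varphi\|^2$ and the right side tends to $0$. Hence $\varphi=0$. \hfill $\Box$

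\subsection{Harmonic forms of degree $2$ on the universal cover}\label{subsection:degree2}

We use Demailly's commutation relation, valid for every Hermitian metric ([Dem84], see also [Dem97, VII, Theorem 1.1]):
\begin{equation}\label{eqn:commutation}
i\,[\Lambda,\,\bar\partial]=\partial^\star+\tau^\star.
\end{equation}

\noindent $\bullet$ {\bf Proof of Theorem \ref{The:degree2}.} Let $D=d+\tau$ and $P=D+D^\star$. Let $\chi\geq 0$ be smooth with compact support, and put $a:=\chi\alpha$ and $f:=\Lambda a$. The eigenvalues of $a$ are non-negative and their sum is $f$, so $|a|\leq f$.

The forms $\bar\partial a$ and $(\partial^\star+\tau^\star)a$ are the components of $Pa$ of types $(1,\,2)$ and $(0,\,1)$, so their norms are at most $|Pa|$. Moreover, $\Lambda$ has norm at most $|\widetilde\omega|=\sqrt n$ on $3$-forms, by (\ref{eqn:wedge}) and adjunction. Thus (\ref{eqn:commutation}) gives
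$$|\bar\partial f|=|\Lambda\bar\partial a+i\,(\partial^\star+\tau^\star)a|\leq(\sqrt n+1)\,|Pa|.$$
The real $(1,\,1)$-form $\beta:=fa$ therefore satisfies
$$\Lambda\beta=f^2 \hspace{3ex}\mbox{and}\hspace{3ex} |d\beta|=\sqrt2\,|\bar\partial f\wedge a+f\,\bar\partial a|\leq c_n\,f\,|Pa|.$$
Lemma \ref{Lem:Stokes} gives $\|f\|^2\leq c_nM\,\|f\|\,\|Pa\|$. Together with Lemma \ref{Lem:localisation}, this yields
$$\|\chi\alpha\|\leq\|f\|\leq c_nM\,\|P(\chi\alpha)\|=c_nM\,\big\|\,|d\chi|\,\alpha\,\big\|.$$
The choice of $\chi$ made in $\S.$\ref{subsection:degree1} now gives (\ref{eqn:annulus2}).

The operator $\Delta_\tau$ has the same principal symbol as $\Delta$, so the elements of ${\cal H}^{1,\,1}_{\Delta_\tau}(\widetilde X,\,\C)$ are smooth. Letting $R\to+\infty$ in (\ref{eqn:annulus2}) shows that the semi-positive ones vanish. \hfill $\Box$

\vspace{2ex}

We end with two by-products of these proofs.

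\begin{Rem}\label{Rem:extensions}{\rm (i)\, Put $m(R):=\int_{B_R}|\varphi|^2\,dV$. Inequality (\ref{eqn:annulus1}) reads
$$m(R+1)\geq\Big(1+\frac{1}{4M^2}\Big)\,m(R),$$
so $m$ grows at least {\bf exponentially} unless $\varphi=0$. The same goes for $\alpha$ in Theorem \ref{The:degree2}. For example, when $X$ is a compact quotient of the unit ball with its Bergman metric, Theorem \ref{The:degree1} applies to $\varphi=z_1\,dz_2$, which is harmonic but not closed.

\vspace{1ex}

(ii)\, Since $\beta$ has type $(1,\,1)$, the proof of Lemma \ref{Lem:Stokes} only needs $\widetilde\omega_{n-1}$ to be the $(n-1,\,n-1)$-component of $d\Gamma$. Hence Theorems \ref{The:degree1} and \ref{The:degree2} hold on every connected complete Hermitian manifold carrying a smooth bounded form $\Gamma$ with this property. This includes the universal covers of the {\it Gauduchon hyperbolic} manifolds of [Mar23]. There, $\widetilde\omega_{n-1}=\partial A+\bar\partial B$ with $A$ and $B$ bounded, and one takes $\Gamma=A^{n-2,\,n-1}+B^{n-1,\,n-2}$.}
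\end{Rem}

\vspace{3ex}

\noindent {\bf References.}

\vspace{2ex}

\noindent [Agm82]\, S. Agmon --- {\it Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} --- Mathematical Notes {\bf 29}, Princeton University Press, 1982.

\vspace{1ex}

\noindent [BDET22]\, F. Bei, S. Diverio, P. Eyssidieux, S. Trapani --- {\it Weakly K\"ahler Hyperbolic Manifolds and the Green--Griffiths--Lang Conjecture} --- arXiv:2204.04096.

\vspace{1ex}

\noindent [Che70]\, J. Cheeger --- {\it A Lower Bound for the Smallest Eigenvalue of the Laplacian} --- in Problems in Analysis, Princeton University Press, 1970, 195-199.

\vspace{1ex}

\noindent [Dem84]\, J.-P. Demailly --- {\it Sur l'identit\'e de Bochner-Kodaira-Nakano en g\'eom\'etrie hermitienne} --- S\'eminaire Lelong-Dolbeault-Skoda 1983/1984, Lecture Notes in Math. {\bf 1198}, Springer (1986), 88-97.

\vspace{1ex}

\noindent [Dem97]\, J.-P. Demailly --- {\it Complex Analytic and Differential Geometry} --- online book, Institut Fourier, Grenoble.

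\vspace{1ex}

\noindent [Gaf54]\, M. P. Gaffney --- {\it A Special Stokes's Theorem for Complete Riemannian Manifolds} --- Ann. of Math. {\bf 60} (1954), 140-145.

\vspace{1ex}

\noindent [Gro91]\, M. Gromov --- {\it K\"ahler Hyperbolicity and $L^2$ Hodge Theory} --- J. Diff. Geom. {\bf 33} (1991), 263-292.

\vspace{1ex}

\noindent [Hua21]\, T. Huang --- {\it On $L^2$-Harmonic Forms of Complete Almost K\"ahler Manifold} --- arXiv:2103.09638.

\vspace{1ex}

\noindent [Mar23]\, S. Marouani --- {\it SKT Hyperbolic and Gauduchon Hyperbolic Compact Complex Manifolds} --- arXiv:2305.08122.

\vspace{1ex}

\noindent [Mar26]\, S. Marouani --- {\it Hyperbolicity Notions on Complete Non-Compact Complex Manifolds} --- arXiv:2611.15396.

\vspace{1ex}

\noindent [MP21a]\, S. Marouani, D. Popovici --- {\it Balanced Hyperbolic and Divisorially Hyperbolic Compact Complex Manifolds} --- arXiv:2107.08972.

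\vspace{1ex}

\noindent [MP21b]\, S. Marouani, D. Popovici --- {\it Some Properties of Balanced Hyperbolic Compact Complex Manifolds} --- arXiv:2107.09522.

\vspace{1ex}

\noindent [Pan24]\, C. Pan --- {\it Remarks on Weakly $p$-K\"ahler Hyperbolic Manifolds} --- arXiv:2411.09872.

\end{document}
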